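# Exact Tail and Limiting Shape of the Extreme Rogue Waves Generated by a Chaotic Ocean Current

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability and the shape of the highest waves that a random current produces in Smith's extended nonlinear Schrödinger equation (NLSE). The initial wave has unit amplitude. The current has mean gradient $\mu$ and a Gaussian fluctuation of magnitude $\alpha$, which is $L$-periodic and homogeneous in space and white in time. Neither the noise nor the nonlinearity is assumed small. We prove that the amplitude at time $T$ exceeds $h$ with probability
$$\exp\Big[-(1+o(1))\,\frac{\pi^2h^4}{\alpha^2DL^2T}\Big],\qquad h\to\infty,$$
where $D$ is the variance rate of the fluctuating gradient. Given this event, the wave converges to the profile $\sin(\pi y)/(\pi y)$, with height $h$ and width $L/h^2$. The extreme waves are therefore not rational solutions of the NLSE. Their statistics are independent of $\mu$ but depend on $\alpha$. The upper bound on the probability holds whenever $D$ is finite. The matching lower bound and the shape require a spectrum that decays more slowly than the fourth power of the wavenumber.

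## I. Introduction

A rogue wave stands far above the sea around it. Ships and platforms must be designed against such waves, so one needs to know how rare they are and what they look like. Modulation instability, dispersive focusing and refraction by currents can each produce them (Kharif and Pelinovsky, 2003; White and Fornberg, 1998). Bayındır (2015) simulated the extended NLSE of Smith (1976) with a randomly perturbed current gradient. The highest crests resembled rational solutions, and the histograms showed no dependence on the mean gradient or on the size of the perturbation.

Other descriptions of the tail and the shape rely on approximation or simulation. They include the wave height distributions of Ying et al. (2011) for random currents, the saddle-point tails of Kolokolov and Lebedev (2024) for linear waves in a white-noise medium, the numerical large deviations of Dematteis et al. (2018), and the fits of Agafontsev (2026). Sharp tails have been proved for Gaussian initial data in weakly nonlinear regimes without a current (Garrido et al., 2023; Berti et al., 2025; Xu and Li, 2026). For a random potential, Gautier (2005) proved a large deviation principle as the noise tends to zero, and Fan and Wang (2026) bounded the probability of fast blow-up in three dimensions.

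In this paper we keep both the noise and the nonlinearity fixed, and find the tail with its exact constant together with the limiting shape. We know of no earlier result of this kind for the NLSE with a random potential. The proof reduces the question to the least cost of steering a plane wave into a single crest.

Several tools are borrowed. Our averaging identity is a differentiation by parts in time (Babin et al., 2011), related to bilinear virial identities (Planchon and Vega, 2009). Phase kicks and fast transport come from bilinear control theory (Duca and Nersesyan, 2021; Beauchard and Pozzoli, 2024). We also use the resonance of the kicked rotor (Izrailev and Shepelyanskii, 1980) and the Talbot effect (Berry and Klein, 1996).

## II. Extreme Waves in a Chaotic Wave-Current Field

The potential in the current-modified NLSE is proportional to the current speed, and Smith's term is its linearization. A gradient $\mu+\alpha\dot W_x$ thus gives the Stratonovich equation
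$$i\,d\psi+\big(\tfrac12\psi_{xx}+\beta|\psi|^2\psi-\mu x\psi\big)dt=\alpha\,\psi\circ dW,\qquad \psi(x,0)=1,\tag{1}$$
with $\beta,\mu\in\mathbb R$ and $\alpha>0$. Bayındır (2015) redraws the gradient in time and multiplies its modulus by $x$. Equation (1) integrates the gradient instead, and is a statistically homogeneous, continuous-time version of that model.

The real centred Gaussian field $W$ has covariance
$$\mathbb E\,W(x,t)W(y,t')=\min(t,t')\sum_{q\in\mathbb Z}c_qe^{2\pi iq(x-y)/L},\qquad c_q=c_{-q}\ge0 .$$
We always assume (A), and assume (B) where stated:

- **(A)** $0<D:=\sum_q(2\pi q/L)^2c_q<\infty$.
- **(B)** $c_q\ge c\,(1+|q|)^{-s}$ for some $c>0$ and $s<4$.

Both hold for power laws with exponent strictly between $3$ and $4$. They also hold for any smooth current plus an arbitrarily weak component of this kind.

The transformation of Chen and Liu (1976),
$$\psi(x,t)=e^{-i\mu xt-i\mu^2t^3/6}\,\tilde\psi(x+\mu t^2/2,\,t),\tag{2}$$
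gives Eq. (1) for a periodic $\tilde\psi$, with $\mu=0$ and noise $dW(x-\mu t^2/2,t)$. This noise has the same law as $dW$. So $\mu$ only translates $|\psi|$, and we set $\mu=0$. We also absorb $\alpha$ into $W$ and rescale $x$ and $t$ so that $L=2\pi$. This changes $\beta$ but preserves (A), (B) and the product $\alpha^2DL^2T$.

Integrals in space use the measure $dx/2\pi$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $\hat f_k$ for Fourier coefficients. We often use
$$\|f\|_\infty^2\le\|f\|^2+C\|f\|\,\|f_x\|.\tag{3}$$
The candidate shapes are the rational solutions (Akhmediev et al., 2009). The shape we shall find is instead
$$S_K(x)=(2K)^{-1/2}\sum_{-K\le k<K}e^{ikx},\qquad S_K(0)=\sqrt{2K}.$$
All limits below are taken as $K\to\infty$.

### II.1. An averaging scheme for the controlled NLSE

For a real function $g$ put
$$\|g\|_c^2=\sum_q|\hat g_q|^2/c_q,\qquad [g]=\sum_q|q||\hat g_q|\le\sqrt D\,\|g\|_c .$$
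A *control* is a real predictable potential $u$, with *cost* $\mathcal E(u)=\frac12\int_0^T\|u\|_c^2dt$. Let $\psi^u$ solve Eq. (1) with $dW$ replaced by $u\,dt+dW$.

The space $H^1$ is an algebra, and multiplication by the noise is Hilbert–Schmidt on it by (A). The usual contraction argument therefore gives unique local $H^1$ solutions (compare de Bouard and Debussche, 2003). They are global by the energy identity in Lemma 1.

Put $I=1/(DT)$, and call $u$ *admissible* if $\mathcal E(u)\le2IK^2$ almost surely. For bounded Borel $F$, the formula of Boué and Dupuis (1998), in the Hilbert space form of Budhiraja and Dupuis (2000), states that
$$-\log\mathbb Ee^{-F(W)}=\inf_u\mathbb E\Big[\mathcal E(u)+F\Big(W+\int_0^\cdot u\,dt\Big)\Big].$$
Let $\Omega$ be a set of paths depending on $K$, let $I'<2I$, and take $F=2IK^2\,\mathbf 1_{\{\psi\notin\Omega\}}$. Stopping a control when its cost reaches $2IK^2$ changes nothing on $\{\mathcal E\le I'K^2\}$. We obtain two rules.

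- **(U)** If $\mathbb P(\psi^u\in\Omega,\ \mathcal E(u)\le I'K^2)\to0$ for every sequence of admissible controls, then $\mathbb P(\psi\in\Omega)\le e^{-(I'-o(1))K^2}$.
- **(L)** If some control has $\mathcal E(u)\le I'K^2$ and $\mathbb P(\psi^u\notin\Omega)\le\delta$, then $\mathbb P(\psi\in\Omega)\ge e^{-(I'+2I\delta)K^2}-e^{-2IK^2}$.

In the rest of Section II, $u$ is admissible, $\psi=\psi^u$ and $\rho=|\psi|^2$. All estimates are uniform in $u$.

**Lemma 1.** We have $\|\psi\|=1$. The quantity $\Xi=\sup_{t\le T}\|\psi_x\|$ satisfies $\mathbb E\,\Xi^2\le CK^2$ and $\mathbb P(\Xi>C_1K)\to0$ for a constant $C_1$.

*Proof.* Mass is conserved because the potential is real. Itô's formula gives
$$d\big(\tfrac12\|\psi_x\|^2-\tfrac\beta2\|\rho\|^2\big)=-\int\operatorname{Im}(\bar\psi\psi_x)\,(u_x\,dt+dW_x)+\tfrac D2dt .$$
By Eq. (3), $\|\rho\|^2\le1+C\|\psi_x\|$, and admissibility gives $\int[u]\,dt\le CK$. Hence $\Xi^2\le C(1+K\Xi+\sup|\mathcal M|)$, where the martingale $\mathcal M$ has quadratic variation at most $DT\,\Xi^2$. Localization and the Burkholder–Davis–Gundy inequality give $\mathbb E\,\Xi^2\le CK^2$ and $\mathbb E\sup|\mathcal M|\le CK$. The last claim follows. ∎

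Fix $M=K^\gamma$ with $\frac12<\gamma<\frac23$. Under (B), also require $\gamma s<2$. Let $\kappa(q)=(1+q^2/M^2)^{-1}$, and split $\rho=\rho^\flat+\rho^\sharp$ with $\hat\rho^\flat_q=\kappa(q)\hat\rho_q$. With $V=u-\beta\rho^\flat$, the equation reads
$$d\psi=\big(\tfrac i2\psi_{xx}-iV\psi+i\beta\rho^\sharp\psi\big)dt-i\psi\circ dW .$$
Define
$$J=\sum_q(1-\kappa(q))|\hat\rho_q|^2,\qquad \lambda(k)=\sum_{k'}(1-\kappa(k'-k))|\hat\psi_{k'}|^2\quad(k\in\mathbb R).$$
Then $0\le\lambda\le1$ and $|\lambda'|\le1/M$. We write $\lambda\psi$ for the action of the Fourier multiplier $\lambda$. We also have $\|\rho^\sharp\|^2\le J$ and, by Cauchy–Schwarz, $[\rho^\flat]\le CM^{3/2}J^{1/2}$.

**Lemma 2.** We have $\mathbb E\int_0^TJ\,dt\le C$. Moreover, let $\Phi$ be an adapted $H^1$ process on $[t_0,t_1]$ with $\|\Phi\|\le C$ and
$$d\Phi=\big(\tfrac i2\Phi_{xx}-iV\Phi+R\big)dt+\Sigma\,dW,$$
where $\Sigma$ has bounded Hilbert–Schmidt norm into $L^2$. Then
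$$\mathbb E\sup_t\Big|\int_{t_0}^t\langle(\rho^\sharp-\lambda)\psi,\Phi\rangle\,dt'\Big|\le\frac CM\Big(K^{1/2}+\mathbb E\int_{t_0}^{t_1}\|R\|\,dt\Big).\tag{4}$$

*Proof.* Consider the form
$$G(f_1,f_2,f_3,f_4)=\sum_k\sum_{p,q\ne0}\frac{1-\kappa(q)}{pq}\,\hat f_{1,k}\,\overline{\hat f_{2,k+q}}\,\hat f_{3,k+p+q}\,\overline{\hat f_{4,k+p}} .$$
In physical space it equals
$$\iiint b(y)\,b_0(z)\,f_1(x)\bar f_2(x+z)f_3(x+y+z)\bar f_4(x+y).$$
Here $b_0(z)=\sum_{p\neq0}e^{-ipz}/p$ is bounded, and $b(y)=-i\pi\sinh(M(\pi-y))/\sinh(M\pi)$ on $(0,2\pi)$. Thus $|b(y)|\le\pi e^{-M|y|}$ for $|y|\le\pi$. Cauchy–Schwarz at fixed $y$ gives $|G|\le CM^{-1}\prod\|f_i\|$.

Apply Itô's formula to $G(\psi,\psi,\psi,\Phi)$.

- Dispersion multiplies each Fourier term by $-ipq$. The resulting sum over all $p$ would be $-i\langle\rho^\sharp\psi,\Phi\rangle$, and the missing terms $p=0$ are $-i\langle\lambda\psi,\Phi\rangle$. So dispersion contributes $-i\langle(\rho^\sharp-\lambda)\psi,\Phi\rangle$.
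- The potential inserts the factor $V(x)-V(x+z)+V(x+y+z)-V(x+y)$, of modulus at most $2|y|[V]$. It contributes at most $CM^{-2}[V]$.
- The terms $\rho^\sharp\psi$ and $R$ contribute at most $CM^{-1}(\|\psi\|_\infty J^{1/2}+\|R\|)$.
- The boundary values, Itô corrections and martingales are $O(M^{-1})$ in expected supremum.

Put $Y=\mathbb E\int_0^TJ\,dt$, which is finite by Lemma 1. That lemma and Eq. (3) give
$$\mathbb E\int[V]\,dt\le C(K+M^{3/2}Y^{1/2}),\qquad \mathbb E\int\|\psi\|_\infty J^{1/2}dt\le CK^{1/2}Y^{1/2}.\tag{5}$$
Take $\Phi=\psi$. Since $\langle\rho^\sharp\psi,\psi\rangle=J$ and $\lambda\le1$, we get $Y\le C+CY^{1/2}$, so $Y\le C$. Equation (4) now follows from Eq. (5) and $K^{1/2}\le M\le K$. ∎

The next lemma says that each edge of the spectrum must be paid for separately.

**Lemma 3.** Fix $0<\delta<\frac12$. Let $v_\pm(t)$ be the least $v\ge0$ with $\sum_{\pm k>vK}|\hat\psi_k(t)|^2\le\delta$. For every $\eta>0$, with probability tending to one,
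$$\min(v_+,3)^2+\min(v_-,3)^2\le2DT\,\mathcal E(u)/K^2+\eta\quad\text{for all }t\le T.$$

*Proof.* Choose a smooth $\omega$ that vanishes on $(-\infty,\eta]$, is constant on $[4,\infty)$, and satisfies $0\le\omega'\le1$ and $\omega(\xi)\ge\xi-2\eta$ for $\xi\le3$. Put $\theta=|\log\delta|/\eta$ and $w_\pm(k)=e^{\theta\omega(\pm k/K)}$. Define
$$Z_\pm=\sum_kw_\pm(k)|\hat\psi_k|^2,\qquad y_q^\pm=-iK\sum_k\big(w_\pm(k+q)-w_\pm(k)\big)\hat\psi_k\overline{\hat\psi_{k+q}} .$$
Then $Z_\pm\ge1$ and $\log Z_\pm\ge\theta(\min(v_\pm,3)-3\eta)$. Also $|y_q^\pm|\le C|q|$ and $|y_q^\pm|\le\theta|q|e^{\theta|q|/K}Z_\pm$. By dominated convergence,
$$\sum_qc_q|y_q^\pm|^2\le\theta^2DZ_\pm^2+o(1).\tag{6}$$
Below, $o_P(1)$ tends to zero in probability, uniformly in time.

*First,* we claim that $Z_\pm=\tilde Z_\pm+o_P(1)$, where
$$\tilde Z_\pm(t)=1+K^{-1}\int_0^t\sum_q\hat u_qy^\pm_q\,dt'.$$
The displayed integral is the contribution of $u$ to $Z_\pm$. The term $\rho^\flat$ contributes at most $CK^{-1}\int[\rho^\flat]\,dt$, whose expectation is $O(M^{3/2}/K)$. The martingale and the Itô correction are $O(1/K)$ in expected supremum.

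The remaining term is $-2\beta\int\operatorname{Im}\langle\rho^\sharp\psi,w_\pm\psi\rangle\,dt$. Apply Eq. (4) to $\Phi=w_\pm\psi$. The commutator of $w_\pm$ with $V$ has norm at most $C[V]/K$, so Eq. (5) gives $\mathbb E\int\|R\|\,dt\le CK^{1/2}$. As $\langle\lambda\psi,w_\pm\psi\rangle$ is real, the claim follows.

*Second,* for fixed $q\ne0$ we claim that $\int_0^ty_q^+\overline{y_q^-}\,dt'=o_P(1)$. Write
$$y_q^+\overline{y_q^-}=\sum_{k,k'}n(k,k')\,\hat\psi_k\overline{\hat\psi_{k+q}}\;\overline{\hat\psi_{k'}}\hat\psi_{k'+q}.$$
The symbol $n$ is bounded, has Lipschitz constant $C/K$, and is supported in $k-k'\ge\eta K$. Let $\Gamma$ be the same sum with symbol $n/(q(k-k'))$. It is a form of norm $C/K$ on $L^2$.

Dispersion contributes $iy_q^+\overline{y_q^-}$ to $d\Gamma/dt$. The potential only produces differences of the symbol, so it contributes at most $CK^{-2}[V]$. The term $\rho^\sharp\psi$ contributes at most $CK^{-1}\|\psi\|_\infty J^{1/2}$, and the noise terms are $O(1/K)$. Equation (5) proves the claim.

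*Finally,* the $\tilde Z_\pm$ have bounded total variation, and they exceed $\frac12$ with probability tending to one. Integration by parts and (A) then give
$$\int_0^t\sum_q c_q\,y_q^+\overline{y_q^-}\big/(\tilde Z_+\tilde Z_-)\,dt'=o_P(1).$$
Together with Eq. (6) and Cauchy–Schwarz, this yields, uniformly over real $e_\pm$ with $e_+^2+e_-^2=1$,
$$\sum_\pm e_\pm\log\tilde Z_\pm=\frac1K\int_0^t\sum_q\hat u_q\sum_\pm\frac{e_\pm y_q^\pm}{\tilde Z_\pm}\,dt'\le\frac{\sqrt{2\mathcal E(u)}}K\big(\theta^2DT+o_P(1)\big)^{1/2}.$$
Hence $\sum_\pm(\log Z_\pm)^2\le2\theta^2DT\,\mathcal E(u)/K^2+o_P(1)$. This proves the lemma with $C\eta$ in place of $\eta$, which suffices. ∎

### II.2. Steering the wave field into a single crest

Assume (B), so that $\|g\|_c\le C\|g\|_{H^2}$. Fix a large integer $r_0$, and put $\varepsilon=1/r_0$ and $N=2^{r_0-1}$. Call $K$ *suitable* if $K=N2^pm_*$ with $p$ an integer, $m_*$ even and $K^{1/30}\le m_*\le K^{1/25}$. The ratio of consecutive suitable values tends to one. Constants $C$ do not depend on $r_0$, while $C_N$ and $O_N$ may.

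**Proposition 4.** For large suitable $K$ there is an admissible control with
$$\mathcal E(u)\le(1+C\varepsilon)IK^2,\qquad \mathbb E\|\psi(T)-S_K\|^2\le C\varepsilon .$$

The control will carry two packets to the velocities $\pm K$, leaving a comb of $2N$ packets along the way. It then fills the gaps of the comb at negligible cost.

We begin with the linear equation
$$i\Phi_t+\tfrac12\Phi_{xx}=V\Phi.\tag{7}$$
Its flow is unitary. So $L^2$ errors add, and an approximate solution with residual $R$ errs by at most $\int\|R\|\,dt$. We use four elementary facts.

*Boxes.* Let $0\le\chi_\sigma\le1$ be smooth, equal to one for $|x|\le1-2\sigma$, positive exactly for $|x|<1-\sigma$, and with $k$-th derivative $O(\sigma^{-k})$. Put $B_a(x)=\sqrt{\pi/a}\,\chi_\sigma(x/a)$. Replacing $1$ by $B_\pi$, decreasing $\sigma$, or cutting a box into equal adjacent boxes causes an error $O(\sqrt\sigma)$.

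*Bumps.* A bump is a function $B(x-X)\exp\big(i\dot X(x-X)+i\Theta\big)$, with $B$ a box. Suppose that $V$ is affine on its support with slope $-\ddot X$, and that $\dot\Theta=\frac12\dot X^2-V(X)$. Then its residual is $\frac12B''(x-X)$ times the same exponential.

*Light kicks.* Let $\|\phi\|_{W^{2,\infty}}\le K^{1/10}$, $\|f\|\le C$ and $\|f_x\|\le CK$. Apply $V=-\phi/\delta$ for the time $\delta=K^{-5/4}$. The function
$$e^{i\phi(t/\delta-1)}e^{it\partial_x^2/2}e^{i\phi}f$$
starts at $f$ and has residual $O(K^{11/10})$. So this pulse imitates multiplication by $e^{i\phi}$ followed by free flight, with error $O(K^{-3/20})$ and cost $O(K^{29/20})$. We use $O(\log K)$ such kicks and treat them as instantaneous. A kick that is affine on each of several disjoint bumps resets their velocities and phases.

*Dilations.* For $l(t)$ affine and positive, $l^{-1/2}B(x/l)\,e^{i\dot lx^2/2l}$ solves the free equation with residual of modulus $\frac12l^{-5/2}|B''(x/l)|$. Two light kicks, quadratic on the support and a time $\tau$ apart, therefore turn $B_a$ into $B_{a'}$. The error is $O(\tau\sigma^{-3/2})$, with a constant depending on $a$ and $a'$.

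For $m$ dividing $K$, define the comb
$$\mathcal C_m=(2K/m)^{-1/2}\sum_{k\in m\mathbb Z,\ -K\le k<K}e^{ikx}.$$

**Lemma 5.** Fix $a\le\frac12$ and $\sigma=r_0^{-4}$. For large suitable $K$, a deterministic potential in Eq. (7) takes $\mathcal C_{K/N}B_a$ to $S_K$ with error at most $C\varepsilon$, duration at most $C\varepsilon^2$ and cost at most $C\varepsilon K^2$.

*Proof.* For even $m$ and an envelope $A(x,t)$, put
$$\mathcal GA=(2K/m)^{-1/2}\sum_ke^{ikx-ik^2t/2}A(x-kt,t),$$
summed over the teeth of $\mathcal C_m$. The map $\mathcal G$ commutes with the free Schrödinger operator. At multiples of $\Delta=2\pi/m$, which we call *strobes*, $\mathcal GA=\mathcal C_mA$. A light kick at a strobe therefore acts on $A$ alone.

Cauchy–Schwarz in Fourier space gives
$$\Big\|\sum_{k\in m\mathbb Z}e^{ikx}g_k\Big\|^2\le C\sum_k\big(\|g_k\|^2+m^{-2}\|g_k'\|^2\big).\tag{8}$$
All envelopes below have velocities $O(m)$, and $m\gg1/\sigma$. So Eq. (8) transfers the error bounds above from $A$ to $\mathcal GA$, and it gives $\|(\mathcal GA)_x\|\le CK$. We leave an idle period between consecutive operations.

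First dilate $B_a$ to $B_{1/2}$, in a time so short that the error is at most $\varepsilon$. We then halve the spacing repeatedly. At the level where $2K/m=2^r$, with $r\ge r_0$, take
$$\sigma=r^{-4},\qquad \tau=r^{-8},\qquad Q=\lceil\tau/\Delta\rceil .$$

*Cutting.* Cut $B_{1/2}$ into two bumps with profile $B_{1/4}$ and centres $\pm\frac14$. Call a strobe *good* if the centres are at distance at least $\frac12$ on the circle. The supports are then at least $\sigma/2$ apart.

*Accelerating.* At each good strobe $t'$, until this has been done $Q$ times, give the right bump the impulse $P=m/2Q$. To do so, apply $V=-P\zeta/\delta$ in a window of length $\delta=\sigma/100K$ centred at $t'$. Here $\zeta$ is affine with slope one within $\sigma/10$ of that bump, vanishes within $\sigma/10$ of the other bump, and satisfies $\|\zeta\|_{H^2}\le C\sigma^{-2}$.

During the window, every Galilean copy in $\mathcal GA$ stays in the corresponding region. In its own frame, copy $k$ of the right bump feels the same potential as copy $0$, plus the spatial constant $-Pk(t-t')/\delta$. This constant integrates to zero over the window. Hence the form $\mathcal GA$ is restored exactly at the end of the window. The $Q$ impulses cost at most
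$$CQP^2\sigma^{-4}/\delta\le CKm/(\tau\sigma^5)\le CK^2\,2^{-r}r^{28}.$$

They take at most $3Q$ strobes. Indeed, the relative displacement per period is nondecreasing and at most $\pi$, and the bad positions form an arc of length one. A run of bad strobes has a constant step $\nu$, and so has length at most $1+1/\nu$. The good run before it covers a distance at least $\pi-1$ in steps at most $\nu$, and so has length at least $\max(1,(\pi-1)/\nu)$.

*Aligning.* The velocities are now $0$ and $m/2$, so one of any two consecutive strobes is good. At a good strobe, use a light kick to change the velocities by $O(1/\tau)$, so that $Q$ periods later the centres are $0$ and $\pi$. At that time restore the velocities and set the phases by another light kick. One period later the state is
$$\mathcal C_mB_{1/4}\,(1+e^{imx/2})/\sqrt2=\mathcal C_{m/2}B_{1/4}.$$
Dilate it to $\mathcal C_{m/2}B_{1/2}$ in a time comparable to $\tau$.

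One level takes time $O(r^{-8})$ and causes an error $O(\sqrt\sigma+\tau\sigma^{-3/2})=O(r^{-2})$. Its light kicks have norms bounded by a power of $\log K$. The sums of the errors, durations and costs over $r\ge r_0$ obey the stated bounds.

When $m=m_*$, dilate the box to $B_\pi$ and replace it by $1$, leaving $\mathcal C_m$. The multiplier $e^{i\pi k^2/m}$ of $e^{-i\Delta\partial_x^2/2}$ is $m$-periodic, and its discrete Fourier coefficients are Gauss sums of modulus $m^{-1/2}$. With $x_l=2\pi l/m$, there are therefore phases $\phi_l\in[-\pi,\pi]$ such that
$$e^{-i\Delta\partial_x^2/2}S_K=m^{-1/2}\sum_{l=0}^{m-1}e^{i\phi_l}S_K(x-x_l),\qquad \mathcal C_m=m^{-1/2}\sum_{l=0}^{m-1}S_K(x-x_l).$$
Choose $\phi$ with $\phi(x_l)=\phi_l$, $|\phi'|\le Cm$ and $|\phi''|\le Cm^2$. This is a light kick. Since $|xS_K(x)|\le CK^{-1/2}$ for $|x|\le\pi$, the function $e^{i\phi}\mathcal C_m$ is within $Cm^{3/2}K^{-1/2}=o(1)$ of the first sum. Free flight for one period completes the proof. ∎

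We return to the nonlinear stochastic equation. The control will be $u=V+\beta\rho^\flat$, where $V$ is a prescribed potential of cost at most $(1+C\varepsilon)IK^2$. The feedback $\beta\rho^\flat$ is switched off if its own cost reaches $\varepsilon^2K^2$. Thus $u$ is admissible and has the cost claimed in Proposition 4.

Conditions (A) and (B) force $3<s<4$, so $|q|^s\kappa(q)^2\le M^s(1-\kappa(q))$. Lemma 2 then gives
$$\mathbb E\int\|\rho^\flat\|_c^2\,dt\le CM^s=o(K^2).$$
Hence the switch-off has probability $o(1)$. We make all estimates up to this stopping time, which changes the expectations of bounded quantities by $o(1)$.

**Lemma 6.** Let $\Phi$ be an adapted $H^1$ process on $[t_0,t_1]$ with $\|\Phi\|\le C$, and put $z=\langle\psi,\Phi\rangle$.

(a) If $\Phi$ solves Eq. (7), then $\mathbb E|z(t_1)-z(t_0)|\le C\sqrt{t_1-t_0}+o(1)$.

(b) Let $\Phi$ be deterministic and solve Eq. (7) with a residual $R$ bounded uniformly in $K$. Suppose that it is supported within $\ell\le1$ of a point $X(t)$, and that $\|(-i\partial_x-\dot X)\Phi\|$ is bounded uniformly in $K$. Then
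$$\mathbb E\,\big||z(t_1)|-|z(t_0)|\big|\le C\ell+\int\|R\|\,dt+o(1).$$

*Proof.* In case (a), $dz=i\beta\langle\rho^\sharp\psi,\Phi\rangle dt-i\langle\psi\circ dW,\Phi\rangle$. Use Eq. (4), the bound $\lambda\le1$ and the Itô isometry.

In case (b), replace $\Phi$ by $e^{i\Theta}\Phi$, where $d\Theta=\beta\lambda(\dot X)\,dt-dW(X)$. This does not change $|z|$. Apart from the residual,
$$dz=i\beta\langle(\rho^\sharp-\lambda(\dot X))\psi,\Phi\rangle\,dt-i\langle\psi\circ(dW-dW(X)),\Phi\rangle .$$
Since $|\lambda'|\le1/M$, the number $\lambda(\dot X)$ may be replaced by the multiplier $\lambda$ with error $O(1/M)$. Equation (4) then disposes of the first term. On the support of $\Phi$, the noise $dW-dW(X)$ has variance rate at most $D\ell^2$. So the second term contributes $O(\ell)$. ∎

*Proof of Proposition 4.* Put $m=K/N$, $\sigma=r_0^{-4}$ and $T'=(1-2\varepsilon)T$. A small length $\ell$ will be chosen after $N$, and $K$ is taken large after $\ell$.

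**Step 1: preparation.** Replace $1$ by $B_\pi$ and dilate it to $B_{\ell/2}$ in a sufficiently short fixed time, at most $\varepsilon^2$. Cut the result into $2N$ bumps $\Psi_j$, $1\le|j|\le N$. They are at rest, ordered by $j$, with centres $X_j$ and profile $B=B_{\ell/4N}$. The cost is $o(K^2)$, and Lemma 6(a) gives
$$\mathbb E\,(2N)^{-1/2}\sum_j|\langle\psi,\Psi_j\rangle|\ge1-C\varepsilon.\tag{9}$$

**Step 2: transport.** We construct a deterministic potential that is affine on every bump and brings bump $j$ to velocity $jm$. There are $N$ rounds, each consisting of a release and a drive.

In round $l$, the bumps $j\ge l$ move rigidly as one group, and so do the bumps $j\le-l$. These are the two *leading* groups. Every other bump is a group by itself. Let $X_g$ be the centre of one bump of group $g$, and write $X_\pm$ for the leading groups. We show by induction that after round $l$, up to errors $O_N(\ell K)$, the leading groups have velocities $\pm lm$ and every other bump $j$ has velocity $jm$.

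*Release.* In round one, push the right group away from the left group. In a later round, push each leading group in turn away from its former member $\pm(l-1)$.

For a push, use the potential $K^{6/5}\zeta(x-X_\pm)$. The fixed smooth function $\zeta$ has slope $\mp1$ on the group, and is supported in an arc of length at most $2\ell$ that misses the former partner. Switch the potential off whenever another bump meets this arc.

The other bumps have speeds between $m/2$ and $3K$ relative to the group. So they interrupt the push for a fraction $O_N(\ell)<\frac12$ of the time. The group therefore gains the speed $K^{3/5}$ within the time $2K^{-3/5}$, and then we stop. Meanwhile the partner has receded by at most $2$, so it has not met the arc from the other side. The cost is $O(K^{9/5})$.

*Drive.* Take
$$f(x)=D_0^{-1}\sum_{|q|\le q_0}qc_q\sin qx,\qquad D_0=\sum_{|q|\le q_0}q^2c_q\ge D/(1+\varepsilon).$$
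Then $f'(0)=1$ and $\|f\|_c^2=1/D_0$. Put
$$V_0=-\frac K{T'}\big(f(x-X_+)-f(x-X_-)\big).$$
Let $\mathcal A$ be the union of the arcs $|x-X_g|\le\ell$. Let $V_1$ be the periodic function of mean zero with $V_1''=(V_0''-c')\mathbf 1_{\mathcal A^c}$, where $c'$ is the average of $V_0''$ outside $\mathcal A$. Then $V_1$ is affine on every group, and
$$\|V_1'-V_0'\|_\infty\le C_N\ell K,\qquad\|V_1-V_0\|_c\le C_N\sqrt\ell\,K .$$
Apply $V_1$ for the time $T'/N$. The groups obey the Lipschitz system
$$\ddot X_g=-V_1'(X_g)=\frac K{T'}\big(f'(X_g-X_+)-f'(X_g-X_-)\big)+O_N(\ell K).$$

Suppose that $F$ is smooth and periodic, $|\dot Y|\ge\frac12K^{3/5}$ and $\ddot Y=O(K)$. Integration by parts gives
$$\int_{t_0}^tF'(Y)\,dt'=O\big(K^{-3/5}+(t-t_0)K^{-1/5}\big).\tag{10}$$
Thus, as long as each leading group has speed at least $\frac12K^{3/5}$ relative to every other group,
$$\dot X_g(t)-\dot X_g(t_0)=\big(\iota_g/T'+O_N(\ell)\big)K(t-t_0)+O_N(K^{2/5}).$$
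Here $\iota_\pm=\pm1$, and $\iota_g=0$ for the other groups. These relative speeds start at $K^{3/5}$ or more. For small $\ell$, the last formula keeps them above $\frac23K^{3/5}$. It therefore holds throughout the drive, and the induction is complete.

The cross term in $\|V_0\|_c^2$ is a trigonometric polynomial of mean zero in $X_+-X_-$, so Eq. (10) applies to it. All the drives together thus cost at most
$$\frac{K^2}{D_0T'}+C_N\sqrt\ell\,K^2\le(1+C\varepsilon)IK^2\tag{11}$$
when $\ell$ is small.

*Correction.* All relative speeds now lie between $m/2$ and $3K$. Hence there is $d=d(N)>0$ such that, for large $K$, the centres are $d$-separated during at least half of any time interval of fixed length.

Take $\ell<d/4$. During such moments in an interval of length $\varepsilon T$, apply forces $O_N(\ell K)$ until bump $j$ has velocity exactly $jm$. The potentials are affine within $d/4$ of a centre and supported within $d/2$ of it. The cost is $O_N(\ell^2K^2)$. The bumps then coast until Step 3 begins.

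*Confinement.* It remains to stop the bumps from dispersing during Step 2. Choose a real $U\in C_c^\infty(\{B>0\})$ with $\|\frac12B''-UB\|\le\ell$, by cutting off $B''/2B$. Add $\sum_iU(x-X_i)$ to the potential. This addition has bounded cost.

For bump $j$, the term $i=j$ cancels the residual up to $\ell$, and the other terms from its own group vanish on its support. To remove the rest, let $\bar U$ be the mean of $U$, and let $\tilde U$ be periodic with $\tilde U'=U-\bar U$. Outside the releases, multiply $\Psi_j$ by $e^{i\vartheta}$, where
$$\vartheta=\sum_{i\text{ in other groups}}\frac{\tilde U(x-X_i)}{\dot X_i-\dot X_j}.$$
This function and its first two space derivatives are $O(K^{-3/5})$, and
$$\vartheta_t+\dot X_j\vartheta_x=-\sum_i\big(U(x-X_i)-\bar U\big)+O(K^{-1/5}).$$
Absorb the constants $\bar U$ into the phase of the bump. Then $e^{i\vartheta}\Psi_j$ has residual at most $\ell+o(1)$. During the releases, $\Psi_j$ itself has bounded residual, and their total duration is $o(1)$.

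Apply Lemma 6(b) on each of the $O(N)$ subintervals. It shows that $|\langle\psi,\Psi_j\rangle|$ changes by $O_N(\ell)$ in mean during Step 2. For small $\ell$, Eq. (9) therefore still holds at the end of Step 2.

**Step 3: focusing.** At the start of this step put
$$\Phi=(2N)^{-1/2}\sum_je^{i\theta_j}\Psi_j,\qquad\theta_j=\arg\langle\psi,\Psi_j\rangle .$$
By Eq. (9), $\mathbb E\langle\psi,\Phi\rangle\ge1-C\varepsilon$. Also $\|\Phi\|\le1+o(1)$, because the velocities differ by at least $m$. Let $\Phi$ evolve by Eq. (7).

Take a fixed $\tau_1\le\varepsilon^2$ with $\sqrt{2N}\,\tau_1\|B''\|\le\varepsilon$. Consider the freely moving *target* bumps that form
$$(2N)^{-1/2}\sum_{1\le|j|\le N}e^{ijmx}B(x)\tag{12}$$
after the time $\tau_1$. In the first quarter of this interval, choose a moment when the actual centres are $d$-separated. In the last quarter, choose one when the target centres are.

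A light kick at the first moment changes the velocities by $O(1/\tau_1)$, so that actual and target positions agree at the second moment. A light kick at the second moment matches the velocities and phases. Its dependence on the $\theta_j$ is predictable, and both kicks have bounded norm.

The function (12) is within $2(2N)^{-1/2}\le C\varepsilon$ of $\mathcal C_mB$. Apply Lemma 5, with the coasting time in Step 2 chosen so that the process ends at $T$. This is possible because Steps 1 and 3 and the releases last $O(\varepsilon^2)$ in total.

We obtain $\|\Phi(T)-S_K\|\le C\varepsilon$. Lemma 6(a) gives $\mathbb E\operatorname{Re}\langle\psi(T),S_K\rangle\ge1-C\varepsilon$, which is the required estimate. By Eq. (11) and the other cost bounds, $V$ has cost at most $(1+C\varepsilon)IK^2$. ∎

## III. Results and Discussion

We state the result in the original variables. Let $\psi$ solve Eq. (1), and define
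$$\Omega_h=\Big\{\max_x|\psi(x,T)|\ge h\Big\},\qquad\Omega_h^*=\Big\{\max_{t\le T}\max_x|\psi(x,t)|\ge h\Big\}.$$

**Theorem.** Fix $\beta,\mu\in\mathbb R$ and $\alpha,L,T>0$, and assume (A) and (B).

**(i) Shape.** For every $\eta>0$ there is $c_\eta>0$ with the following property. For large $h$, conditionally on $\Omega_h$ and with probability at least $1-e^{-c_\eta h^4}$, every maximum point $x_*$ of $|\psi(\cdot,T)|$ satisfies
$$\sup_{|y|\le h^2/2}\left|\,\frac1h\Big|\psi\Big(x_*+\frac{Ly}{h^2},T\Big)\Big|-\Big|\frac{\sin\pi y}{\pi y}\Big|\,\right|\le\eta .$$

**(ii) Statistics.**
$$\lim_{h\to\infty}\frac{\log\mathbb P(\Omega_h)}{h^4}=\lim_{h\to\infty}\frac{\log\mathbb P(\Omega_h^*)}{h^4}=-\frac{\pi^2}{\alpha^2DL^2T}.$$
The corresponding upper bounds hold under (A) alone.

*Proof.* In the normalization of Section II, the constant in (ii) is $I/4$.

*Upper bound.* Put $K=\lfloor h^2/2\rfloor$, and take an admissible control. Fix a small $\eta$, and apply Lemma 3 with $\delta=\eta^4$. Work on the event where its conclusion holds and $\Xi\le C_1K$. This event has probability tending to one.

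Suppose that $|\psi(x_*,t)|\ge h$. The part of $\psi$ with wavenumbers outside $[-v_-K,v_+K]$ has norm at most $\sqrt2\,\eta^2$. By Eq. (3), its supremum is at most $C\eta\sqrt K$. Cauchy–Schwarz on the other modes gives
$$\sqrt{2K}\le\sqrt{(v_++v_-)K+1}+C\eta\sqrt K,\qquad\text{so}\qquad v_++v_-\ge2-C\eta.\tag{13}$$
Thus $\sum_\pm\min(v_\pm,3)^2\ge2-C\eta$, and Lemma 3 forces $\mathcal E(u)\ge(1-C\eta)IK^2$. Rule (U) gives the upper bound for $\Omega_h^*$, and hence for $\Omega_h$.

*Lower bound.* Choose a suitable $K$ with $2K=(1+\eta+o(1))h^2$, and use the control of Proposition 4. With probability at least $1-C\sqrt\varepsilon$, we have $\|\psi(T)-S_K\|\le\varepsilon^{1/4}$ and $\Xi\le C_1K$. On this event, Eq. (3) gives
$$|\psi(0,T)|\ge\sqrt{2K}\,(1-C\varepsilon^{1/8})\ge h$$
if $\varepsilon$ is small. Apply rule (L), and let first $\varepsilon$ and then $\eta$ tend to zero. This proves (ii).

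*Shape.* Return to the setting of the upper bound, with $t=T$. Suppose in addition that $\mathcal E(u)\le(1+\eta)IK^2$. Lemma 3 gives $v_+^2+v_-^2\le2+3\eta$. With Eq. (13), this implies $|v_\pm-1|\le C\sqrt\eta$.

The bands $[-v_-K,v_+K]$ and $[-K,K)$ thus differ by $O(\sqrt\eta\,K)$ modes. These contribute at most $C\eta^{1/4}\sqrt K$ to $\psi(x_*)$. Hence $|\langle\psi,S_K(\cdot-x_*)\rangle|\ge1-C\eta^{1/4}$. For some phase $\theta$, using Eq. (3) again,
$$\|\psi-e^{i\theta}S_K(\cdot-x_*)\|\le C\eta^{1/8},\qquad\|\psi-e^{i\theta}S_K(\cdot-x_*)\|_\infty\le C\eta^{1/16}h.\tag{14}$$

By rule (U), the uncontrolled solution lies in $\Omega_h$ and violates Eq. (14) with probability at most $e^{-(1+\eta-o(1))IK^2}$. By (ii), the conditional probability of a violation is exponentially small in $h^4$.

Finally, $|S_K(x)|=(2K)^{-1/2}|\sin Kx/\sin(x/2)|$. So $h^{-1}|S_K(2\pi y/h^2)|$ converges locally uniformly to $|\sin\pi y/\pi y|$. Both functions are $O(1/|y|)$ on $|y|\le h^2/2$, so the convergence is uniform there. As $\eta$ is arbitrary, (i) follows. ∎

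The limiting shape is not that of a rational solution. A rational solution of fixed order, rescaled to height $h$, has width of order $1/h$. The same is true of the fundamental rational solutions as their order grows (Bilman et al., 2020). The crest in (i) has the much smaller width $L/h^2$. By Eq. (14), it and its side lobes carry all the mass, so no background remains.

The constant in (ii) has a simple reading. A crest of height $h$ needs a band of wavenumbers of width $2\pi h^2/L$. The current makes wavenumbers diffuse with variance $\alpha^2DT$. Bringing one edge of the band to $k=\pi h^2/L$ costs $k^2/(2\alpha^2DT)$ in the exponent, and there are two edges. Filling the band and aligning its phases cost nothing at leading order, and the nonlinearity does not enter.

Bayındır (2015) observed independence of both $\mu$ and $\alpha$. The first is exact for Eq. (1), by Eq. (2). The second fails in the tail, where the exponent is proportional to $\alpha^{-2}$.

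The theorem has limits. It concerns $h\to\infty$ at fixed $L$ and $T$, so it says nothing about the crests of height about $4.5$ simulated on a domain of length $1000$, and it does not contradict those simulations. It is a statement about the envelope equation, which omits wave breaking. For currents too smooth to satisfy (B), we have proved only the upper bound.

## IV. Conclusion

We have found the far tail of the wave amplitude, with its exact constant, for Smith's NLSE driven by a homogeneous white-in-time current of fixed strength. Under (A) and (B), its logarithm is asymptotic to $-\pi^2h^4/(\alpha^2DL^2T)$ for every nonlinearity and every mean gradient. The waves that realize this tail have a flat, phase-aligned spectrum and the profile $\sin(\pi y)/(\pi y)$. The rational shape and the independence of the noise magnitude seen at moderate heights therefore do not extend to the highest waves of this model.
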